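\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\LL{\mathbb L}
\def\fg{\mathfrak g}\def\fk{\mathfrak k}\def\fq{\mathfrak q}\def\fn{\mathfrak n}
\def\fv{\mathfrak v}\def\fh{\mathfrak h}\def\fs{\mathfrak s}\def\fa{\mathfrak a}\def\fc{\mathfrak c}
\def\su{\mathfrak{su}}\def\so{\mathfrak{so}}\def\fsl{\mathfrak{sl}}\def\fsp{\mathfrak{sp}}\def\fu{\mathfrak u}
\def\Aut{\operatorname{Aut}}\def\ad{\operatorname{ad}}\def\Ad{\operatorname{Ad}}\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\pf{\noindent{\bf Proof:} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

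\begin{center}
{\Large\bf Hyperbolic $n$-Dimensional Manifolds with\medskip\\ Automorphism Group of Dimension at Least $n^2-2n+3$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
For every $n\ge3$ we classify the Kobayashi-hyperbolic $n$-dimensional manifolds whose automorphism group has dimension at least $n^2-2n+3$. Homogeneity is not assumed. The bound is optimal, since arbitrary functions enter the problem one dimension lower. The previously known classification, completed by Isaev's description of surfaces with 3-dimensional automorphism group, stopped at $n^2-1$.
\end{quotation}

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a connected Kobayashi-hyperbolic manifold of dimension $n$. Its holomorphic automorphisms form a Lie group $\Aut(M)$ that acts properly, and $d(M):=\dim\Aut(M)$ is at most $n^2+2n$ \cite{K}. The manifolds with $d(M)\ge n^2-1$ were classified by Isaev and Krantz \cite{IK} and by Isaev \cite{I1}, \cite{I2}, \cite{I3}. The last of these papers treats $n=2$, $d(M)=3$, and leaves open whether a classification exists for $n\ge3$ and $d(M)=n^2-2$; in \cite{I4} this problem is regarded as out of reach. To our knowledge, all later classifications assume that $M$ is homogeneous. Under that assumption Isaev \cite{I4}, \cite{I5}, \cite{I6} and Herrington \cite{He} descended to $d(M)=n^2-8$.

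For $n=2$ the number 3 is equal both to $n^2-1$ and to $(n-1)^2+2$. We show that the second expression is the true limit of classifiability. Below $B^k$ is the unit ball in $\CC^k$, $\Delta=B^1$, and $\LL^k$ is the $k$-dimensional Lie ball. The manifolds in (iii)--(vi) are given by explicit formulas in Section \ref{examples}.

\begin{theorem}\label{main}\sl Let $M$ be a connected hyperbolic manifold of dimension $n\ge3$. Then $d(M)\ge n^2-2n+3$ if and only if $M$ is holomorphically equivalent to one of the following:
\begin{itemize}
\item[(i)] one of the symmetric domains $B^n$, $B^{n-1}\times\Delta$, $B^{n-2}\times B^2$, $B^{n-2}\times\Delta^2$, $\LL^n$ with $n\le6$, $\LL^3\times\Delta$, $\Delta^4$, $\LL^4\times\Delta$, $\LL^3\times B^2$, $B^2\times B^2\times\Delta$, $B^3\times B^3$, $B^4\times B^3$;
\item[(ii)] $B^{n-1}\times S$, where $S$ is a hyperbolic Riemann surface, or $B^{n-2}\times F$, where $F$ is a 2-dimensional hyperbolic manifold with $d(F)\ge3$;
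\item[(iii)] a shell in a homogeneous line bundle, as in {\bf(2)};
\item[(iv)] a ball bundle, as in {\bf(3)};
\item[(v)] a domain $\mathcal T(\mathcal B)$, as in {\bf(4)};
\item[(vi)] for $n=3$, one of the manifolds in {\bf(5)}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}\sl Let $M$ be a connected hyperbolic manifold of dimension $n\ge3$.
\begin{itemize}
\item[(a)] If $M$ is not homogeneous and $d(M)\ge n^2-2n+3$, then $d(M)$ is one of $n^2-2n+3$, $n^2-2n+4$, $n^2-1$, $n^2$.
\item[(b)] For $n\ge8$ the dimension $d(M)$ never lies in the interval $[n^2-2n+9,\,n^2-2]$.
\item[(c)] If $d(M)=n^2-2$ and $n\ge4$, then $M$ is equivalent to $B^2\times\Delta^2$ or $B^3\times B^2$. If $n=3$ and $d(M)=7$, then $M$ is a shell over a product of two simply connected Riemann surfaces, or a ball bundle over $\Delta$ or $\Delta^2$.
\end{itemize}
\end{corollary}

The bound in Theorem \ref{main} cannot be lowered. Take any smoothly bounded strongly convex domain $\{|z_n|^2<f(|z_1|^2+\dots+|z_{n-1}|^2)\}$ that is not equivalent to the ball. By Sunada's results on Reinhardt domains \cite{Su}, its automorphisms, as well as the equivalences between such domains, are linear. Hence its automorphism group has the dimension $n^2-2n+2$ of $U_{n-1}\times U_1$, and the equivalence classes depend on the arbitrary function $f$.

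Theorem \ref{main} characterizes hyperbolic manifolds; it does not say that every choice of parameters in Section \ref{examples} gives one. We take up that question in Section \ref{hyp}. There we find a new phenomenon: certain shells are hyperbolic when thin and non-hyperbolic when thick. We do not compute their critical width, and we do not determine the range of hyperbolicity for one of the families in {\bf(5)}. Nor do we list the equivalences between members of the families.

In Section \ref{orbits} we show, by the dimension count used in \cite{I1}, \cite{I2}, that a principal orbit is open, a complex hypersurface, or a real hypersurface, and we dispose of complex hypersurfaces. Section \ref{hom} deals with homogeneous manifolds. For real hypersurfaces we do not glue orbits taken from a list of CR-manifolds, as is done in \cite{I3}. Instead we work with the algebra $\fq$ of complexified infinitesimal automorphisms vanishing at a point, a standard tool for homogeneous CR-manifolds (see \cite{AHR}). Apart from products, there are two possibilities. Either a central vector field exists and exhibits $M$ as a bundle, or $\fq$ is its own normalizer and provides a map from $M$ to a model space. For compact homogeneous CR-manifolds a similar division appears in the work of Alekseevsky and Spiro \cite{AS}. These arguments occupy Sections \ref{central}--\ref{six}.

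\section{Orbits and Isotropy Algebras}\label{orbits}

From now until the end of Section \ref{six}, $M$ is a connected hyperbolic manifold of dimension $n\ge3$ with $d(M)\ge(n-1)^2+2$. We put $m:=n-1$ and $r:=n-2$. Let $G:=\Aut(M)^0$, let $\tilde G$ be its universal cover, and let $\fg$ be its Lie algebra. Thus $\fg$ consists of all complete holomorphic vector fields on $M$, which we view as real fields. The complex structure is denoted by $J$.

Fix a complete $G$-invariant Hermitian metric and a point $p$ in a principal orbit $O$. Let $K$ be the isotropy group of $p$ and $\fk$ its Lie algebra. We use the standard properties of proper actions. The compact group $K$ acts faithfully on $T_pM$ and trivially on the normal space to $O$. The geodesics normal to $O$ at $p$ meet every orbit. Consequently, for any subgroup of $K$, {\sl the component of its fixed point set through $p$ is a complex submanifold meeting every orbit}. If $O$ is a real hypersurface, then $M/G$ is a connected 1-manifold, possibly with boundary. Its boundary points are the non-principal orbits, and their isotropy groups are transitive on the normal unit spheres \cite{AA}.

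To $v+iv'\in\fg^\CC$ we assign the holomorphic field $v+Jv'$. The elements of $\fg^\CC$ vanishing at $x$ form a complex subalgebra $\fq_x$. We write $\fq:=\fq_p$, so that $\fq\cap\fg=\fk$.

\begin{lemma}\label{comm}\sl If $v,v'\in\fg$ commute and $v'(x)=Jv(x)$, then $v(x)=0$. In particular, $[w,\bar w]\ne0$ for every $w\in\fq\setminus\fk^\CC$.
\end{lemma}

\pf The field $v'-Jv$ is invariant under the flows of $v$ and $v'$, so it vanishes along the image of the map $a+ib\mapsto\exp(av+bv')x$. This map is therefore holomorphic on $\CC$, hence constant.\qed

\begin{lemma}\label{map}\sl Let $O$ be a real hypersurface, and let $M^\circ$ be the set of points $x$ at which $\fg$ spans $T_xM$ over $\CC$. Then $M^\circ$ is connected, and $M\setminus M^\circ$ consists of at most two orbits, which are complex submanifolds. If $\fq$ is its own normalizer in $\fg^\CC$, then $x\mapsto\fq_x$ is an equivariant local biholomorphism from $M^\circ$ to the manifold of subalgebras conjugate to $\fq$.
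\end{lemma}

\pf The set $M\setminus M^\circ$ is analytic and invariant, and it contains no real hypersurface orbit. This gives the first statement. On $M^\circ$ the map $x\mapsto\fq_x$ is holomorphic and intertwines the transitive infinitesimal action of $\fg^\CC$ with the adjoint action. Hence it is a submersion into one conjugacy class. That class has dimension $n$ when $\fq$ is its own normalizer.\qed

\begin{lemma}\label{split}\sl Suppose that $\fg=\fs\oplus\fg'$ is a sum of ideals, $\fs\simeq\su_{j,1}$, $\fs\cap\fk=\fu_j$, and $\fs(p)$ is a complex subspace. Then $M\simeq B^j\times F$, where $F$ is hyperbolic and $d(F)\ge\dim\fg'$.
\end{lemma}

\pf Let $U\subset S$ be the connected subgroups of $\tilde G$ with Lie algebras $\fu_j\subset\fs$. Then $U$ is the normalizer of $\fu_j$ in $S$. It acts trivially on $\fg'(p)$ and on the normal space to $O$. So the component $F$ of its fixed point set through $p$ has dimension $n-j$. Since $F$ is $\fg'$-invariant and meets every orbit, $M=S\cdot F$. The isotropy algebra in $\fs$ of any point of $F$ is compactly embedded and contains $\fu_j$, hence equals $\fu_j$. Therefore $S/U\times F\to M$ is bijective. The representation of $U$ on the complex normal space to $F$ is constant along $F$. Thus the $S$-orbits are complex submanifolds, all inducing the same complex structure on $S/U\simeq B^j$, and the bijection is holomorphic. Finally, $\fg'$ acts effectively on $F$.\qed

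\begin{lemma}\label{subgroups}\sl Let $H\subset U_m$ be a closed connected subgroup, $m\ge2$.
\begin{itemize}
\item[(a)] If $\dim H\ge(m-1)^2$, then up to conjugation either $SU_{m-1}\subset H\subset U_{m-1}\times U_1$, or $H$ is irreducible and contains all scalars, or $H=SU_m$, or $m=4$ and $H=Sp_2$.
\item[(b)] If $m\ge5$ and $\dim H\ge(m-1)^2-1$, then up to conjugation either $SU_{m-1}\subset H\subset U_{m-1}\times U_1$, or $H\supset SU_m$.
\end{itemize}
\end{lemma}

\pf An invariant subspace of dimension between 2 and $m-2$ would give $\dim H\le4+(m-2)^2$, which is too small. So a reducible $H$ lies in $U_{m-1}\times U_1$, with codimension at most 1 in (a) and at most 2 in (b). It then contains $SU_{m-1}$, since $\su_j$ has no subalgebra of codimension 1, and none of codimension 2 if $j\ge3$. For irreducible $H$ we use Dynkin's classification \cite{D}: for $m\ge3$ the largest proper irreducible subalgebra of $\su_m$ is $\fsp_{m/2}$ if $m$ is even and $\so_m$ if $m$ is odd, and for $m=4$ all the others have dimension at most 6.\qed

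\begin{proposition}\label{tri}\sl One of the following holds:
\begin{itemize}
\item[(a)] $M$ is homogeneous;
\item[(b)] $O$ is a complex hypersurface, $M$ is as in (ii) of Theorem \ref{main}, and $d(M)$ equals $n^2-1$ or $(n-1)^2+2$;
\item[(c)] $O$ is a real hypersurface and $\dim K\ge r^2$.
\end{itemize}
\end{proposition}

\pf Let $\nu\ne0$ be the normal space to $O$ at $p$. The group $K$ is trivial on $\nu+J\nu$. If this space had complex dimension at least 2, we would get $d(M)\le2n-2+(n-2)^2=(n-1)^2+1$. Hence $O$ is a real or a complex hypersurface. In the first case $\dim K=d(M)-(2n-1)\ge r^2$.

In the second case $G$ acts effectively on $O$, so $d(O)\ge m^2+2$. By \cite{IK}, an $m$-dimensional hyperbolic manifold with this property is $B^m$ or $B^{m-1}\times\Delta$. We claim that $G=\Aut(O)^0$. For $B^{m-1}\times\Delta$ this follows by dimension. A proper connected subgroup of $\Aut(B^m)$ that is transitive on $B^m$ fixes a boundary point \cite{CG}, and so has dimension at most $m^2+1$. Lemma \ref{split} now applies with $j=m$ or $j=m-1$.\qed

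\section{Examples}\label{examples}

Each manifold in this section carries an effective action of a Lie group of dimension at least $(n-1)^2+2$. This proves the ``if'' part of Theorem \ref{main}. The parameters $-\infty\le s<t\le\infty$ are always chosen so that the set defined is non-empty.
\medskip

\noindent{\bf(1) Products.} These are the manifolds in (ii) of Theorem \ref{main}. The surfaces $F$ are the subject of \cite{IK}, \cite{I1}, \cite{I3}. Our proofs do not use the explicit list in \cite{I3}, and we note one addition to it. On the universal cover of $\RR^2\setminus\{0\}$, with polar coordinates $(\varrho,\phi)$, put $v:=\ln\varrho-b\phi$, $b>0$. For large $C$ the function $e^{Cv}$ is strictly convex. By Sibony's theorem (see Section \ref{hyp}), the Riemann tube domain over $\{s<v<t\}$, $t<\infty$, is hyperbolic, and so is a possible factor $F$. In \cite{I3} only the strips with $t-s<2\pi b$ appear.
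\medskip

\noindent{\bf(2) Shells.} By a space form we mean $\PP^k$, $\CC^k$ or $B^k$. A pair $(X,\omega)$ with $\dim X=n-1$ is called {\it admissible} in the following two cases.
\smallskip

\noindent{\bf(a)} $X$ is a space form, or a product of space forms of dimensions $n-2$ and 1, or, for $n=4$, the smooth projective quadric $Q^3$ or $\LL^3$. The form $\omega$ is any real linear combination of the standard K\"ahler forms of the factors.
\smallskip

\noindent{\bf(b)} $n=3$, $X$ is the Siegel--Jacobi space $\{(\tau,z)\in\CC^2:\Im\tau>0\}$ of the group $SL_2(\RR)\ltimes\RR^2$, and
$$\omega=i\partial\bar\partial\left(\alpha\frac{(\Im z)^2}{\Im\tau}+\beta\ln\Im\tau\right),\qquad\alpha,\beta\in\RR.$$

Let $L\to X$ be a Hermitian holomorphic line bundle for which $u:=\ln\|\cdot\|$ satisfies $i\partial\bar\partial u=\omega$. As $X$ is simply connected, $\omega$ determines $L$ with its metric. A {\it shell} is the subset $\{s<u<t\}$ of the complement of the zero section or, if $X$ is contractible, the universal cover of this subset. For contractible $X$, with $\omega=i\partial\bar\partial\varphi$, the shells are thus
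$$\{(x,w)\in X\times\CC:s<\Re w+\varphi(x)<t\}$$
and its quotient by $w\mapsto w+2\pi i$. The identity component of the group of holomorphic isometries of $X$ that preserve $\omega$ lifts to the shell; in {\bf(b)} we take $SL_2(\RR)\ltimes\RR^2$. Together with the rotations of the fibres we obtain a group of dimension $n^2$ for a space form, at least $(n-1)^2+3$ for a product, 11 for $Q^3$ and $\LL^3$, and 6 in case {\bf(b)}.
\medskip

\noindent{\bf(3) Ball bundles.} For $\alpha,\beta\in\RR$ these are the domains
$$\begin{array}{ll}
\{(z,v)\in B^j\times\CC^{n-j}:|v|^2<(1-|z|^2)^\alpha\},&j\in\{1,n-2,n-1\},\\[1mm]
\{(z,\zeta,v)\in B^{n-2}\times\Delta\times\CC:|v|^2<(1-|z|^2)^\alpha(1-|\zeta|^2)^\beta\},&\\[1mm]
\{(z,v)\in\LL^3\times\CC:|v|^2<(1-2|z|^2+|z_1^2+z_2^2+z_3^2|^2)^\alpha\},&n=4.
\end{array}$$
The connected automorphism group of the base lifts, and the unitary group acts on the fibres.
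\medskip

\noindent{\bf(4) Tube-like domains.} Let $\mathcal B\subset\RR^2\setminus\{0\}$ be a domain invariant under one of the groups
\begin{equation}
(x,y)\mapsto(\lambda x,\lambda^by)\quad(b\ne0\hbox{ fixed}),\qquad(x,y)\mapsto(\lambda x+(\lambda\ln\lambda)y,\lambda y),\qquad\lambda>0.\label{flows}
\end{equation}
Put
$$\mathcal T(\mathcal B):=\{(z,w_1,w_2)\in\CC^{n-2}\times\CC^2:(\Re w_1-|z|^2,\Re w_2)\in\mathcal B\}.$$
This domain is preserved by the maps
\begin{equation}
(z,w_1,w_2)\mapsto(Uz+a,\ w_1+2\langle Uz,a\rangle+|a|^2+i\beta_1,\ w_2+i\beta_2),\label{heis}
\end{equation}
where $U\in U_{n-2}$, $a\in\CC^{n-2}$, $\beta_1,\beta_2\in\RR$. It is also preserved by the group (\ref{flows}) acting on $w$, combined with $z\mapsto\sqrt\lambda z$. The total dimension is $(n-1)^2+2$. For $n=2$ one recovers the tubes $R_{b,s,t}$, $U_{s,t}$ and their relatives from \cite{I3}.
\medskip

\noindent{\bf(5) Further manifolds for $n=3$.} Each of these is acted upon by a 6-dimensional group.
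\smallskip

\noindent{\bf(a)} The tubes in $\CC^3$ over $\{s<x_1^2+x_2^2+x_3^2<t\}$ and over $\{s<x_1^2-x_2^2-x_3^2<t,\ x_1>0\}$, with $s\ge0$ in the second case. The groups are $SO_3\ltimes\RR^3$ and $SO_{2,1}^0\ltimes\RR^3$.
\smallskip

\noindent{\bf(b)} With $I:=\operatorname{diag}(1,-1)$, the following domains in $SL_2(\CC)$:
$$\{s<\tr g^*g<t\},\qquad\{s<\tr(g^*gI)<t\},\qquad\{g+g^*>0,\ s<\det\tfrac12(g+g^*)<t\},$$
and the quotients of the first two by $g\mapsto-g$. The groups are $SU_2\times SU_2$ and $SU_2\times SU_{1,1}$, acting by left and right multiplication, and $SL_2(\CC)$, acting by $g\mapsto aga^*$.
\smallskip

\noindent{\bf(c)} On $\CC^3$ put $P(z):=1+z_1^2-z_2^2-z_3^2$ and $H(z):=1+|z_1|^2-|z_2|^2-|z_3|^2$. For $k\ge1$ and $1\le s<t\le\infty$ set
$$\begin{array}{l}
\mathcal D^{(k)}_s:=\{(z,v)\in\CC^4:v^k=P(z),\ H(z)>s|P(z)|,\ \Im z_1>0\},\\[1mm]
\mathcal D^{(k)}_{s,t}:=\{(z,v)\in\mathcal D^{(k)}_s:v\ne0,\ H(z)<t|P(z)|\},
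\end{array}$$
and let $\mathcal D^{(\infty)}_{s,t}$ be the universal cover of $\mathcal D^{(1)}_{s,t}$. The group is a cover of $SO_{2,2}^0/\{\pm1\}$, which acts projectively in $z$. The manifold $\mathcal D^{(2)}_1$ is $\LL^3$. Its quotient $\mathcal D:=\mathcal D^{(1)}_1$ by a reflection is the tetrablock, a bounded domain whose automorphisms were found by Young \cite{Y}.

\section{Homogeneous Manifolds}\label{hom}

\begin{proposition}\label{prophom}\sl If $M$ is homogeneous, then it is a bounded symmetric domain.
\end{proposition}

\pf According to the classification stated in \cite{He}, the only non-symmetric homogeneous hyperbolic manifold with $d(M)\ge n^2-8$ has $n=4$ and $d(M)=10$. This settles the case $n\le5$. Suppose that $n\ge6$ and that $M$ is not symmetric; then $d(M)<n^2$.

By Nakajima's theorem \cite{N}, $M$ is a homogeneous Siegel domain in $\CC^k\times\CC^{n-k}$ over a cone in $\RR^k$. In particular, $M$ is contractible and $G$ has trivial centre. If $k\le2$, such a domain is a product of balls (see \cite[Section 2]{He}), so $k\ge3$.

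A bounded domain homogeneous under a connected unimodular group is symmetric \cite{Ha}. Hence the modular function of $G$ is non-constant. It descends to $M=G/K$, and its differential at $p$ is a non-zero covector fixed by $K$. Thus $K\subset U_m$, and $\dim K\ge(m-1)^2-1$. The inclusion $K\supset SU_m$ would give $d(M)\ge n^2$. By Lemma \ref{subgroups}, therefore, $SU_r\subset K^0\subset U_r\times U_1$. As an $\su_r$-module, $\fg$ is the sum of $\su_r$, one copy of $\CC^r$ and a trivial module. Choose a Levi subalgebra containing $\su_r$. The adjoint representation occurs only once, so $\su_r$ lies in a single simple ideal $\fs$ of this subalgebra.

Suppose that $\fs$ is compact. The algebra $\fg$ is graded by the real eigenvalues of an Euler field, and its part of degree zero consists of linear fields preserving $\RR^k$ and $\CC^{n-k}$ \cite{KMO}. Some Levi subalgebra is invariant under this semisimple derivation \cite{M}, and its compact ideals have degree zero. So after conjugation $\su_r$ acts linearly. This linear representation is equivalent to the tangent representation at a fixed point, which is $\CC^r$ plus a trivial plane. The summand $\RR^k\otimes\CC$ is self-dual and hence cannot contain $\CC^r$. Thus $k\le2$, a contradiction.

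Suppose that $\fs$ is not compact. Then $\fs$ contains the copy of $\CC^r$, since otherwise $\su_r$ would be an ideal in it. The ideal $\su_r+\CC^r+[\CC^r,\CC^r]$ is all of $\fs$. As $r\ge4$, the module $\CC^r$ has only one invariant 2-form up to a factor, and it follows that $\fs\simeq\su_{r,1}$. An $\fs$-invariant complement to $\fs$ in $\fg$ is trivial under $\su_r$, hence under $\fs$. So $\fs$ is a direct summand of $\fg$. Since $M$ is contractible, $K$ is a maximal compact subgroup of the centreless group $G$, and so $\fs\cap\fk=\fu_r$. Lemma \ref{split} gives $M\simeq B^r\times F$ with $F$ homogeneous of dimension 2. Then $F$ is $B^2$ or $\Delta^2$, and $M$ is symmetric. This is again a contradiction.\qed

Comparing dimensions in Cartan's list of symmetric domains now gives (i) of Theorem \ref{main}.

\section{Central Vector Fields}\label{central}

In Sections \ref{central}--\ref{six} the orbit $O$ is a real hypersurface, and $V\simeq\CC^m$ is its complex tangent space at $p$. We call $T\in\fg$ {\it adapted} if
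$$T(p)\notin V,\qquad[T,\fk]=0,\qquad[T,\fq]\subset\fq.$$
For such $T$ let $\fn:=\fk+\RR T$, and let $\tilde N\subset\tilde G$ be the corresponding connected subgroup; it will be closed in every case we meet. The simply connected manifold $X:=\tilde G/\tilde N$, with base point $o$, has an invariant complex structure defined by the subalgebra $\fq+\CC T$. Let $\theta$ be the linear form on $\fg$ that equals 1 on $T$ and vanishes on the fields with value in $V$ at $p$. The Levi form $\theta([\cdot,\cdot])$ defines an invariant closed real $(1,1)$-form $\omega$ on $X$. We will need the following condition:
\begin{equation}
\hbox{every $g\in\tilde G$ with $\Ad(g)\fq=\fq$ belongs to $\tilde N$.}\label{star}
\end{equation}

\begin{proposition}\label{propcentral}\sl Let $\xi\ne0$ be central in $\fg$. Then $\xi$ is adapted, and for $T=\xi$ the following holds:
\begin{itemize}
\item[(a)] $X$ contains no non-constant entire curve along which $\omega$ vanishes;
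\item[(b)] if $(X,\omega)$ is admissible and (\ref{star}) holds, then $M$ is a shell or a ball bundle.
\end{itemize}
\end{proposition}

\pf Let $Z$ be the zero set of $\xi$. It is an invariant proper complex submanifold, so it misses $O$. By Lemma \ref{comm}, $J\xi$ is nowhere tangent to the orbits in $M^*:=M\setminus Z$. In particular $\xi(p)\notin V$, so $\xi$ is adapted. As this applies to every non-zero central element, the centre of $\fg$ is $\RR\xi$. Hence $\exp(\RR\xi)$ is closed in $G$. It acts freely on $O$, since a central element fixing one point of $O$ fixes all of them.

For $x\in M^*$ the isotropy group fixes the non-zero normal component of $J\xi(x)$. So all orbits in $M^*$ are principal. The local flow of $-J\xi$ commutes with $G$ and is transversal to the orbits. It therefore gives a local diffeomorphism of $O\times(s,t)$ onto the connected manifold $M^*$, where $(s,t)$ is the maximal interval of existence. If $(s,t)=\RR$, then $\xi$ and $J\xi$ generate an entire curve, which is impossible. In particular the flow never returns to the same orbit, and so $M^*=O\times(s,t)$.

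Let $u$ be the second coordinate. Extending the complex structure to $O\times\RR$ by translations, we obtain a holomorphic principal bundle over $X':=O/\exp(\RR\xi)$. After rescaling $\xi$, its group is $\CC$ or $\CC/2\pi i\ZZ$, and $w$ adds $\Re w$ to $u$. The manifold $X$ is the universal cover of $X'$, and $i\partial\bar\partial u=\omega$ up to a constant factor, which we absorb in $\omega$. Over an entire curve along which $\omega$ vanishes, $u$ is pluriharmonic. Such a curve thus lifts holomorphically to $O$. This proves (a).

Under (\ref{star}) the preimage of $K$ lies in $\tilde N$, so $X'=X$. Since $X$ is simply connected, $\omega$ and the structure group determine the bundle together with $u$. If the group is $\CC$, the bundle has a smooth section and $\omega$ is exact. Then $\omega$ vanishes on every compact factor of $X$, and by (a) there are no such factors. So in either case $M^*$ is a shell.

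Suppose that $Z\ne\emptyset$. Each component of $Z$ is a non-principal orbit. The isotropy group of $z\in Z$ is transitive on the unit sphere of the normal space, so $\xi$ acts on that space by an imaginary scalar. Hence $\exp(\RR\xi)$ is a circle. It acts freely off $Z$, and after changing the sign of $\xi$ if necessary, it acts near $z$ in suitable holomorphic coordinates by scalar multiplication in the normal variables. Thus $u\to-\infty$ at this component. Therefore $s=-\infty$ and $t<\infty$, and $Z$ is connected, because a second component would force $t=\infty$.

The linearization identifies $X$ with the projectivized normal bundle of $Z$, and $L$ with the tautological bundle. As $Z$ is hyperbolic, the projection $X\to Z$ contracts all entire curves, and its fibres are projective spaces $\PP^{j-1}$. From the list of admissible pairs we see that $X=\PP^{j-1}\times Z$, where $Z$ is the product of the bounded factors of $X$. Moreover, $L$ has degree $-1$ on $\PP^{j-1}$. Here $Z$ is not a point, since otherwise $M$ would be the ball. So $M^*$ is one of the domains in {\bf(3)} with $\{v=0\}$ removed. The equivalence extends continuously and bijectively across $Z$, hence biholomorphically.\qed

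\section{Isotropy without Fixed Vectors}\label{nofixed}

In this section $K^0$ fixes no non-zero vector of $V$. Choose a $K^0$-invariant decomposition $\fg=\fk\oplus\RR T\oplus\fv$ with $\fv(p)=V$, and transfer $J$ to $\fv$. Then $\fv^\CC=W\oplus\overline W$ and $\fq=\fk^\CC\oplus\overline W$, where $W\simeq V$. The algebra $\fn=\fk+\RR T$ is the normalizer of $\fk$, and $\ad T$ vanishes on it.

We apply Lemma \ref{subgroups}(a) to $K^0$. In the reducible case we write $W=W_1\oplus W_2$ and $\fv=\fv_1\oplus\fv_2$. Here $\dim W_1=r$, $K^0\supset SU(W_1)$, and $W_2$ is a non-trivial character. In all cases $\fn$ and $\fv$ have no common irreducible constituent, so $[T,\fv]\subset\fv$. Thus $T$ is adapted if and only if $\ad T$ commutes with $J$.

\begin{lemma}\label{cases}\sl Up to renumbering $W_1,W_2$ when $n=3$, one of the following holds:
\begin{itemize}
\item[(a)] $[\fv,\fv]\subset\fn$ and $T$ is adapted;
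\item[(b)] $n=3$, $W_2\simeq W_1^{\otimes2}$ and $[W_2,\overline W_1]\ne0$;
\item[(c)] $n=4$, $W_2\simeq\Lambda^2W_1$ and $[\fv,\fv]\not\subset\fn$;
\item[(d)] $n=3$, $W_2\simeq\overline W_1$, $[\fv,\fv]\subset\fn$ and $T$ is not adapted.
\end{itemize}
\end{lemma}

\pf Since $\bar\fq$ is a subalgebra, $[W,W]\subset\fk^\CC+W$. The $\fv$-component of the bracket is therefore determined by equivariant maps $\Lambda^2W\to W$ and $W\otimes\overline W\to W$. If $K^0$ is irreducible, it contains a scalar other than 1, and both maps vanish.

Let $K^0$ be reducible and $r\ge2$. The centre of $SU_r$ and the non-triviality of $W_2$ leave only the maps $\Lambda^2W_1\to W_2$ and $W_2\otimes\overline W_1\to W_1$. These can be non-zero only if $r=2$ and $W_2\simeq\Lambda^2W_1$. For $r=1$ a comparison of characters leaves only (b). So $[\fv,\fv]\subset\fn$ outside (b) and (c).

Next, $\ad T$ commutes with $J$ unless $W$ and $\overline W$ have a common constituent. Apart from the case $n=3$, $W_2\simeq\overline W_1$, this happens only if $K^0$ acts as $Sp_1$ or $Sp_2$ on $\fv'=\fv$ or on $\fv'=\fv_1$. Then $\ad T$ acts on $\fv'$ as a quaternionic scalar. It preserves the Levi form, which on $\fv'$ is a multiple of the K\"ahler form. If this multiple is non-zero, $\ad T$ commutes with $J$. If it is zero, $\fk+\fv'$ is a subalgebra. Its orbit through $p$ is then a complex submanifold covered by a Hermitian symmetric space with holonomy in $Sp_j$. Such a space is Ricci-flat, hence flat, which contradicts hyperbolicity.\qed

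Case (d) is postponed to Section \ref{six}.

\begin{lemma}\label{base}\sl In cases (a)--(c) the field $T$ is adapted. Either $X$ is one of the symmetric spaces in {\bf(2)(a)} and $\omega$ is parallel, or $(X,\omega)$ is as in {\bf(2)(b)}.
\end{lemma}

\pf {\it Case (a).} Let $w\in W$ be an eigenvector of $\ad T$ with eigenvalue $\mu$. By Lemma \ref{comm}, $[w,\bar w]$ is a non-zero element of $\fn^\CC$, so $\Re\mu=0$. If $[T,w']=\mu w'+w$ for some $w'\in W$, then $0=[T,[w',\bar w]]=[w,\bar w]$, which is impossible. So $\ad T$ is semisimple on $\fv$ with imaginary spectrum, and it commutes with $K^0$. Hence $X$ has an invariant Hermitian metric. Since $[\fv,\fv]\subset\fn$, it is a Hermitian symmetric space, and the invariant form $\omega$ is parallel.

The group $K^0$ acts faithfully on $T_oX$ and preserves the de Rham factors, and $\dim K^0\ge(m-1)^2$. If $K^0$ is reducible, it contains $SU_{m-1}$, and $X$ is a space form or a product of space forms of dimensions $m-1$ and 1. If $K^0$ is irreducible, $X$ is flat or irreducible. By Cartan's list, the only irreducible spaces of rank at least 2 with isotropy of dimension at least $(m-1)^2$ are $Q^3$ and $\LL^3$.

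{\it Case (b).} Here $\fk=\RR E$, and $W_j=\CC e_j$ has $E$-weight $j$. We may assume that $[e_2,\bar e_1]=e_1$. As in (a), $\ad T$ has imaginary eigenvalues on $e_1$ and $e_2$, and by this relation the second is twice the first. Subtracting a multiple of $E$, we make $T$ central. Since $[e_1,e_2]=0$, the Jacobi identity gives $[e_2,[e_1,\bar e_1]]=0$. So $[e_1,\bar e_1]$ is a non-zero multiple of $T$, and $\fv_1+\RR T$ is a Heisenberg ideal. The 3-dimensional subalgebra $\fv_2+[\fv_2,\fv_2]$ acts on $\fv_1\simeq\RR^2$ as $\fsl_2(\RR)$. Thus $\fg/\RR T=\fsl_2(\RR)\ltimes\RR^2$.

There are two invariant complex structures with weights $(1,2)$. They are conjugate to each other and are interchanged by an automorphism of $\fg$. So $X$ is the Siegel--Jacobi space. Its invariant real $(1,1)$-forms make up a 2-dimensional space, which is the one in {\bf(2)(b)}.

{\it Case (c).} Here $\fk=\su_2+\RR E$, with $E$-weights 1 on $W_1$ and 2 on $W_2$. Suppose that $[\fv_1,\fv_2]=0$. Then $[W_1,W_1]=W_2$, and the Jacobi identity gives $[W_2,\overline W_2]=0$, contrary to Lemma \ref{comm}. So $[\fv_1,\fv_2]\ne0$.

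The centralizer $\fc=\RR E+\RR T+\fv_2$ of $\su_2$ acts on $\fv_1\simeq\mathbb H$ by quaternionic scalars. Its image contains $J$ and the $J$-antilinear scalars, hence all imaginary ones. Therefore $\fc=\fsp_1\oplus\RR\xi$, where $\xi$ acts on $\fv_1$ by a real scalar. The bracket on $\fv_1$ is equivariant under $\so_4=\su_2\oplus\fsp_1$. Hence it takes values in $\so_4$, and it is non-zero by Lemma \ref{comm}. It follows that $\xi$ is central and that $\so_4+\fv_1$ is $\so_5\simeq\fsp_2$ or $\so_{4,1}\simeq\fsp_{1,1}$. By Proposition \ref{propcentral}, $\xi$ is adapted and $\fn=\fk+\RR\xi$.

The condition $W_2\simeq\Lambda^2W_1$ fixes the complex structure up to conjugation, which is induced by an automorphism. So $X$ is the set of positive lines for a Hermitian form $h$ on $\CC^4$ of signature $(4,0)$ or $(2,2)$. The isotropy algebra in the simple summand has a 1-dimensional centre, so $\omega$ is a multiple of $i\partial\bar\partial\ln h(v,v)$. In signature $(2,2)$ this form vanishes along the curve $\zeta\mapsto[v+\zeta v']$, where $v$ is positive and $v'\ne0$ is a null vector orthogonal to $v$. This contradicts Proposition \ref{propcentral}(a). Hence $X=\PP^3$ and $\omega$ is a multiple of the Fubini--Study form.\qed

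\begin{lemma}\label{extend}\sl In cases (a)--(c) condition (\ref{star}) holds, and $\fg$ has a central element $\xi$ with $\xi(p)=T(p)$.
\end{lemma}

\pf If $g$ normalizes $\fq$, it normalizes $\fk$, $\fn$ and $\fq+\fn^\CC$. So $g\cdot o$ is fixed by $K^0$ and has the same complex isotropy algebra as $o$. On the Siegel--Jacobi space $K^0$ has only one fixed point. On the product of the flat and bounded factors of a symmetric $X$, the fixed point set of $K^0$ is connected and has the base point as an isolated point, so it is a single point. On a compact factor the complex isotropy algebra is parabolic and determines the point. Thus $g\cdot o=o$, which proves (\ref{star}).

Let $C$ be the component through $p$ of the fixed point set of $K^0$ in $M$. It is a complex curve, $M=G\cdot C$, and $T$ is tangent to $C$. As $C$ is hyperbolic, $T$ has at most one zero on it. Let $C^*:=C\cap\{T\ne0\}$. Since $[T,\fq]\subset\fq$, the fields in $\fq$ vanish on the trajectory of $T$ through $p$, and hence on $C$. The set $C\setminus M^\circ$ is discrete and invariant under the flow of $T$, so it misses $C^*$. Therefore $\fq_x=\fq$ for all $x\in C^*$.

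On the open set $G\cdot C^*$ define
$$\xi(gx):=g_*T(x),\qquad g\in\tilde G,\ x\in C^*.$$
If $x$ and $gx$ both lie in $C^*$, then $g$ normalizes $\fq$. By (\ref{star}), $g\in\tilde N$, and so $g$ preserves $T$. Thus $\xi$ is well defined and $G$-invariant.

Let $x\in C^*$. Since $\fg^\CC$ is transitive at $x$ and $T$ normalizes $\fq_x$, there is a germ of a holomorphic field at $x$ that commutes with $\fg$ and takes the value $T(x)$. It agrees with $T$ on the trajectory through $x$, hence on $C$ near $x$. By invariance it agrees with $\xi$. So $\xi$ is holomorphic.

If $T$ has a zero $c\in C$, the complement of $G\cdot C^*$ is the orbit $G\cdot c$, which is an endpoint of $M/G$. Small discs about $c$ in $C$ project onto neighbourhoods of this endpoint. Hence the invariant function $\|\xi\|$ tends to 0 at $G\cdot c$, and $\xi$ extends holomorphically by Rad\'o's theorem. The flow of $\xi$ is $gx\mapsto g\exp(aT)x$, $a\in\RR$, so $\xi$ is complete. Thus $\xi$ belongs to $\fg$ and is central.\qed

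By Proposition \ref{propcentral}(a), the parallel form $\omega$ is definite on the flat de Rham factor of $X$. Therefore $(X,\omega)$ is admissible, and Proposition \ref{propcentral}(b) gives the following.

\begin{proposition}\label{propnofixed}\sl In cases (a)--(c) the manifold $M$ is a shell or a ball bundle.
\end{proposition}

\section{Isotropy with a Fixed Vector}\label{fixed}

\begin{proposition}\label{propfixed}\sl If $K^0$ fixes a non-zero vector of $V$, then $d(M)=(n-1)^2+2$ and $M$ is as in one of (ii)--(v) of Theorem \ref{main}.
\end{proposition}

\pf Since $\dim K\ge r^2$, we have $K^0=U_r$, and the value of $d(M)$ follows. As a $K^0$-module, $\fg$ is the sum of $\fk$, a module $\fv_1\simeq\CC^r$ and a trivial 3-dimensional module. The centralizer of $\fk$ is 4-dimensional and acts on $\fv_1$ by complex scalars. Its elements acting by real scalars form a 3-dimensional subalgebra $\fh$, and the scalars give a character $\chi:\fh\to\RR$. Thus $\fg=\fk\oplus\fh\oplus\fv_1$. By equivariance,
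$$[v,v']=R(v,v')+\Im\langle v,v'\rangle\,\eta,\qquad v,v'\in\fv_1,$$
where $R$ takes values in $\fk$ and $\eta\in\fh$. The Jacobi identity gives
\begin{equation}
\chi(h)R=0,\qquad[h,\eta]=2\chi(h)\eta\qquad\hbox{for }h\in\fh.\label{jac}
\end{equation}
We distinguish three cases.
\medskip

\noindent(I) $\eta=0$. Then $\fk+\fv_1$ is an ideal. Its orbit through $p$ is complex and is covered by a space form. By hyperbolicity the ideal is $\su_{r,1}$. Hence $R\ne0$ and $\chi=0$, and Lemma \ref{split} gives $M\simeq B^{n-2}\times F$ with $d(F)\ge3$.
\medskip

\noindent(II) $\eta\ne0$, $\chi=0$. Then $\eta$ is central, and $\fg/\RR\eta$ is the direct sum of the images of $\fk+\fv_1$ and $\fh$. Accordingly $X=X_1\times X_2$. Here $X_1$ is an $r$-dimensional space form, and $X_2$ is a simply connected group with Lie algebra $\fh/\RR\eta$. So $X_2$ is either $\CC$ with its translations, or a half-plane with its affine group. Invariance shows that $(X,\omega)$ is admissible.

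Let $g$ normalize $\fq$. It fixes the base point of $X_1$, by the argument in Lemma \ref{extend}. If $X_2$ is a half-plane, its points have distinct complex isotropy algebras, so $g$ fixes the base point of $X_2$ too. Let $X_2=\CC$, and write $\fq\cap\fh^\CC=\CC w$. By Lemma \ref{comm}, $[w,\bar w]\ne0$, so $\fh$ is a Heisenberg algebra. The element $g$ acts on $\fh^\CC$ as $\Ad(\exp h)$ for some $h\in\fh$, and it sends $w$ to $w+[h,w]$ with $[h,w]\in\CC\eta$. Hence $[h,w]=0$, that is, $h\in\RR\eta$. Thus (\ref{star}) holds, and Proposition \ref{propcentral} applies.
\medskip

\noindent(III) $\eta\ne0$, $\chi\ne0$. By (\ref{jac}), $R=0$, and $\fa:=\ker\chi$ is a 2-dimensional abelian ideal of $\fh$ containing $\eta$. By Lemma \ref{comm}, $\fa(p)$ is a totally real plane. So $\mathfrak m:=\fk+\fv_1+\fa$ is the Lie algebra of the group (\ref{heis}). The algebra $\mathfrak m^\CC$ is transitive at $p$, with the same isotropy algebra as for the action (\ref{heis}) at the origin. Hence there are local coordinates $(z,w_1,w_2)$ near $p$ in which $\mathfrak m$ acts by (\ref{heis}).

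Let $D\in\fh\setminus\fa$. After rescaling, $D$ induces the same derivation of $\mathfrak m$ as a linear field $\frac12z\,\partial_z+Aw\,\partial_w$, where $A$ is a real $2\times2$ matrix with $Ae_1=e_1$. The difference of the two fields commutes with $\mathfrak m$, so it is a constant field in the $w$-variables. Adding an element of $\fa$ to $D$, we make this constant real. Put $x:=\Re w_1-|z|^2$ and $y:=\Re w_2$, and let $b$ be the second eigenvalue of $A$. We now normalize $D$ by a real affine change of $w$ that preserves the form of (\ref{heis}).

If $b=0$, we can arrange that $D$ induces the field $x\partial_x+c\,\partial_y$ with $c\in\RR$. Then $i\partial_{w_2}$ is central. It is adapted by Proposition \ref{propcentral}, which forces $x(p)\ne0$. So $X$ is one of the contractible domains $\{x>0\}$, $\{x<0\}$ in the space of the variables $(z,w_1)$, and $\omega$ is a multiple of $i\partial\bar\partial\ln|x|$. The second domain is excluded by Proposition \ref{propcentral}(a), since $\omega$ vanishes along the curve $z=(e^\zeta,0,\dots,0)$, $w_1=0$. The first is $B^{n-1}$, with an admissible form. Each of its points is the only common zero of its complex isotropy algebra, so (\ref{star}) holds. Proposition \ref{propcentral} applies again.

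If $b\ne0$, a translation removes the constant, and we can arrange that $D$ generates one of the groups (\ref{flows}). Then $\fg$ is the Lie algebra of the centreless affine group $G_1$ described in {\bf(4)}. The covering $G\to G_1$ is an isomorphism from $K^0$ onto the deformation retract $U_r$ of $G_1$. Hence $G=G_1$. Since $U_r$ is a maximal compact subgroup, all orbits in $M$ are principal and isomorphic to $G/U_r$.

The algebra $\fg^\CC$ contains all constant fields, all linear fields in $z$ alone, and $Aw\,\partial_w$, where $A$ is invertible. So every point of $\CC^n$ is the only common zero of its isotropy algebra. Thus $\fq$ is its own normalizer, and its conjugates are parametrized by $\CC^n$. Lemma \ref{map} gives an equivariant local biholomorphism $f:M\to\CC^n$. For dimension reasons the image avoids $\{x=y=0\}$. All other orbits in $\CC^n$ are isomorphic to $G/U_r$, so $f$ is injective on each orbit.

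It remains to show that the induced local homeomorphism from $M/G$ to the space of trajectories of (\ref{flows}) in $\RR^2\setminus\{0\}$ is injective. For $b>0$, which includes the second group in (\ref{flows}), this space is a circle. If the map were not injective, some arc of $M/G$ would be mapped bijectively onto the set of trajectories in $\{y>0\}$ or in $\{y<0\}$. Then $f$ would have a holomorphic inverse over a half-space of $\CC^n$, and $M$ would contain an entire curve.

For $b<0$ consider the invariant function $|y||x|^{-b}$ on $M/G$. It has a strict local minimum 0 at each point lying over a semi-axis, and it is locally strictly monotone elsewhere. Between two such points it would have a local maximum. So $M/G$ is an interval containing at most one of them. If there is one, the two sides of it are mapped monotonically into different quadrants; if there is none, all of $M/G$ is mapped monotonically into one quadrant. In both cases the map is injective.

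Thus $f$ is an equivalence between $M$ and a domain $\mathcal T(\mathcal B)$.\qed

\section{The Remaining Three-Dimensional Case}\label{six}

We now treat case (d) of Lemma \ref{cases}. Here $\fk=\RR E$ and $d(M)=6$.

\begin{lemma}\label{pair}\sl Either $\fg^\CC=\fsl_2\ltimes\CC^3$ and $\fq$ is a Levi subalgebra, or $\fg^\CC=\fsl_2\oplus\fsl_2$ and $\fq$ is the graph of an isomorphism between the summands.
\end{lemma}

\pf Choose non-zero $w\in W_1$ and $w'\in\overline W_2$. They span an eigenspace of $\ad E$, and $[w,w']=0$. We have $\fq=\CC E+\CC\bar w+\CC w'$, so $[w',\bar w]=\kappa E$ for some $\kappa\in\CC$.

Suppose that $\kappa=0$. Write $[T,w]=aw+bw'$ and $[T,w']=a'w'+b'w$. As $T$ is not adapted, $(b,b')\ne(0,0)$. Applying $\ad T$ to $[w',\bar w]=0$ gives
$$b'[w,\bar w]+\bar b\,[w',\bar w']=0.$$
Both brackets are non-zero by Lemma \ref{comm}, so they are proportional. By the Jacobi identity, $[w,\bar w]$ commutes with $w'$, and $[w',\bar w']$ commutes with $w$. Hence $i[w,\bar w]$ is a non-zero central element of $\fg$. It spans $\fn$ together with $E$, so $T$ is adapted, a contradiction.

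Thus $\kappa\ne0$ and $\fq\simeq\fsl_2$. A $\fq$-invariant complement to $\fq$ has the same weights as $\fq$, so it is the adjoint module. Every equivariant map $\Lambda^2\fsl_2\to\fsl_2$ is a multiple of the bracket. Therefore $\fg^\CC=\fsl_2\otimes\mathcal A$ and $\fq=\fsl_2\otimes1$, where $\mathcal A$ is a 2-dimensional commutative algebra with unit. Such an algebra is $\CC[\varepsilon]/(\varepsilon^2)$ or $\CC\oplus\CC$.\qed

\begin{proposition}\label{propsix}\sl In case (d) the manifold $M$ is one of those in {\bf(5)}.
\end{proposition}

\pf In both cases of Lemma \ref{pair}, $\fq$ is its own normalizer. Its conjugates form the manifold $\mathcal Y=\CC^3$ or $\mathcal Y=PSL_2(\CC)$, respectively. Lemma \ref{map} gives an equivariant local biholomorphism $f:M^\circ\to\mathcal Y$. Its image lies in a component $\mathcal Y_0$ of the set of points whose isotropy algebra in $\fg$ is compactly embedded. We go through the real forms $\fg$, giving $\mathcal Y_0$ and a function $\rho$ whose level sets in $\mathcal Y_0$ are the orbits.
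\begin{itemize}
\item For $\so_3\ltimes\RR^3$ we have $\mathcal Y_0=\CC^3$ and $\rho=|\Re z|^2$. For $\so_{2,1}\ltimes\RR^3$ the vector $\Re z$ must be timelike. So $\mathcal Y_0$ is, up to sign, the tube over the future cone, and $\rho$ is the Lorentz square of $\Re z$.
\item For $\su_2\oplus\su_2$ and $\su_2\oplus\su_{1,1}$ we have $\mathcal Y_0=\mathcal Y$, with $\rho=\tr g^*g$ and $\rho=\tr(g^*gI)$, respectively.
\item For $\fsl_2(\CC)=\so_{1,3}$ and $\fsl_2(\RR)\oplus\fsl_2(\RR)=\so_{2,2}$, write $\pm g=x+iy$ with $x,y$ in $\RR^{1,3}$ or $\RR^{2,2}$. Then $x\cdot x-y\cdot y=1$ and $x\cdot y=0$, and the isotropy algebra is the stabilizer of both $x$ and $y$.

In the first case it is compactly embedded exactly when $x$ is timelike. So $\mathcal Y_0\simeq\{g\in SL_2(\CC):g+g^*>0\}$ and $\rho=\det\frac12(g+g^*)$.

In the second case it is compactly embedded exactly when $x,y$ span a definite plane. The sign and the orientation of this plane give four components, which are permuted transitively by projective maps normalizing $\fg$. Viewing $\mathcal Y$ as the complement of a quadric in $\PP^3$, we may take $\mathcal Y_0=\mathcal D\setminus\{P=0\}$ and $\rho=H/|P|$.
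\end{itemize}
In each case $d\rho\ne0$ along the hypersurface orbits. There is at most one other orbit in $\mathcal Y_0$, and $\rho$ attains its extremum there. Hence $\rho\circ f$ is strictly monotone on the connected 1-manifold $M^\circ/G$. So the preimage of each orbit in $f(M^\circ)$ is a single orbit. By the slice theorem, $f$ is then a covering of $M^\circ$ onto a domain $\{s<\rho<t\}$.

This domain is simply connected for the two tubes and for $\so_{1,3}$. Its fundamental group is $\ZZ_2$ for $\su_2\oplus\su_2$ and $\su_2\oplus\su_{1,1}$. For $\so_{2,2}$ the orbits are circle bundles over $\mathcal D\cap\{P=0\}\simeq\Delta^2$, and the fundamental group is $\ZZ$, generated by a small loop around this divisor. Thus $M^\circ$ is one of the manifolds in {\bf(5)(a)} or {\bf(5)(b)}, or it is $\mathcal D^{(k)}_{s,t}$ with $1\le k\le\infty$.

Suppose that $M\setminus M^\circ$ contains a complex orbit $Z$. The elements of an abelian ideal $\RR^3$ are ad-nilpotent and so vanish nowhere. By Lemma \ref{comm} they span every tangent space over $\CC$. Hence $\fg$ has no such ideal and is semisimple. Then $Z$ is a point or a bounded symmetric domain. The compact ideals of $\fg$ act trivially on $Z$, and by properness the non-compact ones act non-trivially. This excludes $\so_{1,3}$.

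An ideal $\su_2$ would be linearizable at a point of $Z$. But $SL_2(\CC)$ has no open orbit in any 3-dimensional representation, whereas each summand of $\fg^\CC$ is transitive on $\mathcal Y$. Hence $\fg=\so_{2,2}$, and $Z\simeq\Delta^2$ is a hypersurface whose isotropy groups contain a 2-torus.

On $M^\circ$ a basis of one summand of $\fg^\CC$ is expressed through a basis of the other by the matrix $\Ad f$, up to sign. By Cramer's rule its entries are meromorphic on $M$. Together with the constant 1, they give the Veronese embedding of $\PP^3\supset\mathcal Y$. So $f$ extends to a meromorphic map $M\to\PP^3$. The indeterminacy set is invariant and has codimension at least 2, so it is empty.

The 2-torus has four fixed points in $\PP^3$, one in each open orbit of the quadric $\PP^1\times\PP^1$. Of these four orbits only $\mathcal D\cap\{P=0\}$ meets the closure of $\mathcal D$. So $f$ maps $Z$ bijectively onto it, and $\rho\circ f\to\infty$ at $Z$. By monotonicity, $Z$ is the only complex orbit and $t=\infty$. By the slice theorem at $Z$, the map $f:M\to\mathcal D^{(1)}_s$ is a finite covering branched along $\{P=0\}$. A smooth finite branched covering is determined by its unbranched part. Therefore $M\simeq\mathcal D^{(k)}_s$ with $k<\infty$.\qed

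Propositions \ref{tri}, \ref{prophom}, \ref{propnofixed}, \ref{propfixed} and \ref{propsix}, together with Section \ref{examples}, prove Theorem \ref{main}.
\medskip

\noindent{\bf Proof of Corollary \ref{cor}:} Let $M$ be non-homogeneous. In Propositions \ref{tri}(b) and \ref{propfixed}, and in cases (b)--(d) of Lemma \ref{cases}, we found $d(M)\in\{(n-1)^2+2,\,n^2-1\}$. In case (a) of that lemma, $\tilde G$ acts on $X$ with a 1-dimensional kernel, by holomorphic isometries preserving $\omega$. Conversely, the identity component of the group of such isometries lifts to $M$. So $d(M)$ equals $n^2$ if $X$ is a space form, $11=(n-1)^2+2$ if $X$ is $Q^3$ or $\LL^3$, and $(n-1)^2+3$ for the remaining products. This proves (a).

Among these values, $n^2-2$ occurs only for $n=3$ with $X$ a product. Parts (b) and (c) now follow by inspecting (i) of Theorem \ref{main}.\qed

\section{Hyperbolicity of the Examples}\label{hyp}

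We use two criteria. By Eastwood's theorem \cite{E}, a manifold is hyperbolic if it maps holomorphically to a hyperbolic manifold in which every point has a neighbourhood with hyperbolic preimage. By Sibony's theorem \cite{Si}, a manifold carrying a bounded smooth strictly plurisubharmonic function is hyperbolic.

For an admissible pair $(X,\omega)$ of type {\bf(a)}, let $Y$ be the product of the compact and flat factors of $X$. For type {\bf(b)}, let $Y$ be a line $\tau=\mathrm{const}$.

\begin{proposition}\label{hypshell}\sl Let $\Sigma=\{s<u<t\}$ be a shell over $(X,\omega)$.
\begin{itemize}
\item[(a)] If $Y$ is a point, $\Sigma$ is hyperbolic if and only if $(s,t)\ne\RR$.
\item[(b)] If $\omega$ vanishes on a factor of $Y$, then $\Sigma$ is not hyperbolic.
\item[(c)] If $\dim Y>0$ and $\omega|_Y$ is positive (negative) definite, $\Sigma$ is hyperbolic if and only if $t<\infty$ (respectively, $s>-\infty$).
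\item[(d)] Otherwise $X=Y=X_1\times X_2$ with $\dim X_2=1$, and $\omega=c_1\omega_1+c_2\omega_2$ with $c_1c_2<0$. There is $\ell\in[0,\infty]$ such that $\Sigma$ is hyperbolic if $t-s<\ell$, and is not hyperbolic if $t-s>\ell$ or $t-s=\infty$. One has $\ell=0$ exactly when both factors are flat, or when $X=\PP^{n-2}\times\PP^1$ and $-c_2/c_1\in\{1,\dots,n-2\}$. For all other such bundles over $\PP^{n-2}\times\PP^1$ one has $0<\ell<\infty$.
\end{itemize}
\end{proposition}

\pf Part (a) follows by projecting to $X$. For (b), recall that an entire curve along which $\omega$ vanishes lifts to every level set of $u$.

Let $\omega|_Y>0$ and $t<\infty$. Then $e^u$ is bounded and strictly plurisubharmonic on the shells over $Y$. Over a small disc or ball in the remaining variables, $\Sigma$ embeds in the product of that disc or ball with a shell over $Y$ whose upper bound is finite. So $\Sigma$ is hyperbolic. If $t=\infty$, restrict $L$ to a line in a factor of $Y$. The shell over it contains $\{\Re w+c|z|^2>s\}$, $c>0$, or a quotient of this domain, or a cyclic quotient of the exterior of a ball in $\CC^2$. Each of these contains entire curves. This proves (c). It also settles the case $t-s=\infty$ of (d).

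A shell of finite width depends only on $t-s$, and subdomains of hyperbolic manifolds are hyperbolic. So $\ell$ exists. The group described in {\bf(2)} acts properly on $\{|u|\le1\}$ with compact quotient. Brody's reparametrization lemma \cite{K} therefore shows that $\ell=0$ exactly when $\{u=0\}$ contains a non-constant entire curve. Equivalently, $\omega$ vanishes along a non-constant entire curve in $X$.

Such a curve is locally the graph of a holomorphic isometric immersion of $(X_2,|c_2|\omega_2)$ into $(X_1,|c_1|\omega_1)$. By Calabi's theorem \cite{C}, there are no such immersions between a flat and a projective space form of finite dimension. Moreover, an open subset of $(\PP^1,k\omega_2)$ immerses isometrically in $(\PP^{n-2},\omega_1)$ exactly for $k=1,\dots,n-2$. Linear and Veronese curves realize the cases listed.

Finally, over $\PP^{n-2}\times\PP^1$ the degrees of $L$ have opposite signs, so $L$ is trivial on a rational curve of suitable bidegree. This curve lifts to a compact curve in a shell of finite width. Hence $\ell<\infty$.\qed

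\begin{proposition}\label{hyptube}\sl The domain $\mathcal T(\mathcal B)$ is hyperbolic if and only if $\mathcal B$ contains no half-line $\{x<x_0,\ y=y_0\}$ and the tube $\mathcal B+i\RR^2\subset\CC^2$ is hyperbolic.
\end{proposition}

\pf Such a half-line gives complex lines in $\mathcal T(\mathcal B)$ on which $w$ is constant, and the tube is the slice $z=0$. So both conditions are necessary.

Conversely, assume that they hold. Then $\mathcal B$ omits the negative $x$-semi-axis. In each of the following cases we apply Eastwood's theorem.

If $\mathcal B$ omits the positive $x$-semi-axis too, it lies in a half-plane $\pm y>0$, and $x$ is bounded below on it locally uniformly in $y$. We project to $w_2$.

Let $\mathcal B$ contain the positive $x$-semi-axis. If $b<0$, the group (\ref{flows}) acts properly on $\mathcal B$, since the tube is hyperbolic. As in Section \ref{fixed}, $\mathcal B$ then contains no other semi-axis. So $\mathcal B=\{x>0,\ s<yx^{-b}<t\}$ with $(s,t)\ne\RR$, and we project to the ball $\{\Re w_1>|z|^2\}$. In the other cases $\mathcal B=\{x>h(y)\}$ with $h$ locally bounded, and we project to $\mathcal B+i\RR^2$.\qed

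The hyperbolicity of these tubes in $\CC^2$ is treated in \cite{I3} and \cite{HI}.

The ball bundles and the manifolds in {\bf(5)(c)} are always hyperbolic. This follows by projecting to the bounded base and by passing to covers. The second family in {\bf(5)(a)} and the third in {\bf(5)(b)} lie in tube realizations of $\LL^3$ and $\LL^4$, so they are hyperbolic as well. The first families in {\bf(5)(a)} and {\bf(5)(b)} are hyperbolic exactly when $t<\infty$: then the base of the tube, or the domain itself, is bounded, while for $t=\infty$ they contain complex lines.

We have not determined the pairs $(s,t)$ for which $\{s<\tr(g^*gI)<t\}$ is hyperbolic. Nor have we determined the non-zero values of $\ell$ in Proposition \ref{hypshell}(d), or what happens at $t-s=\ell$. Theorem \ref{main} and Corollary \ref{cor} do not depend on these questions.

\end{document}
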